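\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{defcon}[proposition]{Definition/Construction}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\NC}{\operatorname{NC}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\join}{\vee}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\M}{\mathbf{M}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}

\title{The noncrossing partition lattice determines the marked surface}
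\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reading proved that the noncrossing partitions of an oriented marked surface without punctures form a graded lattice whose rank function is topological.
We show that, from rank $3$ on, the lattice records all of the topology: every isomorphism between two such lattices is induced by a unique mapping class.
This fails in rank $2$.
We also show that in rank at least $3$ the lattice is self-dual only for disks and annuli, and we extend the graded lattice theorem itself to punctured and nonorientable surfaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro sec}
This paper strengthens the main theorem of Reading~\cite{Reading} on noncrossing partitions of a marked surface.
In that theorem, $\S$ is a compact oriented surface and $\M$ is a finite subset of its boundary.
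A noncrossing partition is an isotopy class of families of disjoint points, curves and subsurfaces that together contain $\M$.
When $\S$ is a disk, these are the partitions of Kreweras~\cite{Kreweras}.
The theorem says that containment makes the noncrossing partitions into a graded lattice $\NC_{(\S,\M)}$ in which $\P$ has rank $|\M|-\chi(\P)$.
Thus one topological invariant of $\P$ can be read from the partial order.

Our main result (Theorem~\ref{rigid}) is that every topological invariant can be read from the partial order.
In rank at least $3$, each isomorphism $\NC_{(\S,\M)}\to\NC_{(\S',\M')}$ is induced by a homeomorphism, which is unique up to isotopy.
So the lattice is a complete invariant of the marked surface, and its automorphism group is the extended mapping class group.
There are no exceptional surfaces in this range, and the range cannot be enlarged: in rank $2$, an annulus, a pair of pants and a one-holed torus all have the same lattice.

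Whether Kreweras complementation extends to general marked surfaces is left open in \cite[Section~4.1]{Reading}.
We show that it does not.
In rank at least $3$, the lattice has an anti-automorphism if and only if $\S$ is a disk or an annulus (Theorem~\ref{dual}).

We also remove two hypotheses from the theorem of~\cite{Reading}.
With the natural definition, the noncrossing partitions of any compact connected surface, orientable or not and with marked points anywhere, form a graded lattice with the same rank function (Theorem~\ref{general}).
This is the easier part of the paper, and it uses Reading's theorem.
Theorem~\ref{rigid} becomes false if punctures are allowed.
We do not know whether it holds for nonorientable surfaces, and we do not treat the symmetric surfaces with double points of \cite[Section~3]{Reading}.

Two families of cases of Theorem~\ref{rigid} were known.
Biane~\cite{Biane} found the automorphisms in the case of a disk, and Heller \cite[Chapter~7]{Heller} found those of the type-B lattice, which belongs to an annulus marked on only one side.
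The theorem is in the tradition of Ivanov's theorem on the curve complex~\cite{Ivanov}.
Its closest relatives are the rigidity theorems for arc complexes of Irmak and McCarthy~\cite{IM} and Disarlo~\cite{Disarlo}, and the last step of our proof, which matches up triangulations and then flips, follows their method.
Those theorems start from the relation of disjointness between arcs.
Here that relation is not given, because two arcs that cross many times can have a join of rank $2$, just as disjoint arcs do.
Most of our work goes into recovering it.
A related lattice of subsurfaces, without marked points, appears in \cite[Section~2.1]{BKMM}.

\subsection*{Organization of this paper}
Section~\ref{general sec} gives the definitions and proves the graded lattice theorem for arbitrary surfaces.
Section~\ref{rigid sec} proves the theorem on isomorphisms, and Section~\ref{dual sec} the theorem on anti-automorphisms.
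Section~\ref{ex sec} works out the classical types and shows that the restrictions on rank and on punctures are needed.

\section{Noncrossing partitions of an arbitrary marked surface}\label{general sec}
In this section, we define noncrossing partitions in a way that needs neither an orientation nor a boundary.

\begin{definition}[\emph{Marked surface}]
A \newword{marked surface} $(\S,\M)$ is a compact connected surface $\S$ with a nonempty finite subset $\M$ such that $|\M|>\chi(\S)$.
Marked points in the interior are \newword{punctures}.
The marked surface is \newword{standard} if $\S$ is oriented and there are no punctures.
A boundary component with no marked points is \newword{empty}.
The marked points cut the other boundary components into \newword{boundary segments}.
Isotopies are required to fix $\M$.
\end{definition}

\begin{definition}[\emph{Thickening and gap}]
A \newword{thickening} of $\M$ is a compact subsurface $\P$ that is a neighborhood of $\M$ and whose frontier in $\S$ is a properly embedded $1$-manifold.
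We require that each component of $\P$ contain a marked point, and that each component of $\P\cap\partial\S$ be a circle or contain a marked point.
The components of $\P$ are its \newword{blocks}.
The closures of the components of $\S\setminus\P$ are its \newword{gaps}.
For a gap $G$, put
\[\rho(G)=\chi(G\cap\P)-\chi(G).\]
\end{definition}

The number $\chi(G\cap\P)$ counts the frontier arcs of $G$.
So $\rho(G)<0$ only if $G$ is a disk bounded by a frontier circle.
Also $\rho(G)=0$ only if $G$ is a disk with one frontier arc, or an annulus or M\"obius band with no frontier arcs.

\begin{definition}[\emph{Noncrossing partition}]
A \newword{noncrossing partition} is an isotopy class of thickenings all of whose gaps have $\rho>0$.
We write $\P\le\Q$ if some representative of $\P$ is contained in some representative of $\Q$.
The set of noncrossing partitions with this relation is $\NC_{(\S,\M)}$.
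\end{definition}

\begin{remark}
For standard surfaces, this is the definition of \cite[Section~2]{Reading} with the blocks fattened.
There, a disk block with one or two marked points is drawn as a point or a curve.
The condition $\rho>0$ corresponds to the requirement that blocks be bounded by arcs, boundary segments, empty boundary components and pairwise nonisotopic rings.
\end{remark}

We quote \cite[Theorems~2.11 and~2.12]{Reading}, and then state our extension.

\begin{theorem}[Reading]\label{reading}
If $(\S,\M)$ is standard, then $\NC_{(\S,\M)}$ is a complete lattice, graded by $\rank(\P)=|\M|-\chi(\P)$.
\end{theorem}

\begin{theorem}\label{general}
For every marked surface, $\NC_{(\S,\M)}$ is a complete lattice, graded by $\rank(\P)=|\M|-\chi(\P)$.
\end{theorem}

The proof uses two tools, both of which are needed again in Section~\ref{rigid sec}.

\begin{lemma}\label{fill}
Let $\P$ be a thickening with no gap having $\rho<0$, and let $\P^+$ be its union with all gaps having $\rho=0$.
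Then $\P^+$ is a noncrossing partition with $\chi(\P^+)=\chi(\P)$.
If a noncrossing partition $\Q$ contains $\P$, then $\P^+\le\Q$.
\end{lemma}
\begin{proof}
Adjoining a gap $G$ lowers $\chi$ by $\rho(G)$, which gives the first assertion.
For the second, shrink $\P$ slightly so that its frontier misses that of $\Q$, and let $G$ be a gap of $\P$ with $\rho(G)=0$.
Additivity of Euler characteristic gives
\[0=\rho(G)=\sum_K\bigl(\chi(K\cap\P)-\chi(K)\bigr)+\sum_{G'}\rho(G'),\]
where $K$ runs over the components of $G\cap\Q$ and $G'$ over the gaps of $\Q$ inside~$G$.
Each $K$ meets $\P$.
Its term is therefore nonnegative unless $K$ is a disk with $\partial K\subseteq\P$, and then $K=G$ would have $\rho=-1$.
So the last sum is empty and $G\subseteq\Q$.
\end{proof}

\begin{defcon}[\emph{Geodesic embedding}]\label{geod}
Suppose there are no punctures and $(\S,\M)$ is not a disk with two marked points.
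Give $X=\S\setminus\M$ a complete hyperbolic metric of finite area with geodesic boundary.
Each marked point becomes a spike, and each boundary segment becomes a complete geodesic.

Given a noncrossing partition $\P$, slide the ends of each frontier arc along $\P\cap\partial\S$ to the nearest marked points.
Then replace all frontier arcs and circles by geodesics.
Because all gaps have $\rho>0$, the frontier circles are essential and pairwise nonisotopic, and none bounds a M\"obius band or is parallel to an empty boundary component.
By the standard facts on straightening curves (\cite{Epstein}, \cite[Chapter~1]{FM}), the blocks keep their shape and remain disjoint, except that a disk with one or two marked points shrinks to a point or a geodesic.
The result is the \newword{geodesic embedding} of $\P$, and fattening it recovers $\P$.

In the universal cover, each lift of a block is the closed convex hull of its marked points.
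It follows that $\P\le\Q$ if and only if the geodesic embedding of $\P$ is contained in that of $\Q$.
\end{defcon}

\begin{proof}[Proof of Theorem~\ref{general}]
First suppose that $\S$ is nonorientable and has no punctures.
Its orientation double cover is standard, and we give the cover the lifted metric.
Noncrossing partitions lift to noncrossing partitions, because $\rho$ is multiplied by the degree of a covering.
Conversely, if a noncrossing partition of the cover is fixed by the deck involution, then its geodesic embedding is invariant, and it descends.
Thus $\NC_{(\S,\M)}$ is isomorphic to the set of fixed points of an automorphism of a complete lattice, so it is a complete lattice.

Next suppose that there are $k$ punctures.
Delete a small open disk around each, and mark one point on each new boundary circle.
Removing these disks from a noncrossing partition does not change its gaps.
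We obtain exactly those noncrossing partitions of the new surface that contain all the new circles.
This correspondence respects isotopy, because Dehn twists about the new circles fix all such partitions.
These partitions form the interval above the image of the minimum element.
So $\NC_{(\S,\M)}$ is again a complete lattice.

These two reductions change $\chi(\P)$ only by subtracting $k$ and doubling.
By Theorem~\ref{reading}, therefore, $\P<\Q$ implies $\chi(\P)>\chi(\Q)$.
The minimum element has $\chi=|\M|$.
It remains to find, whenever $\P<\Q$, a noncrossing partition between them with Euler characteristic $\chi(\P)-1$.

Take $\P\subseteq\Q$ with disjoint frontiers.
Some component $K$ of the closure of $\Q\setminus\P$ has $\chi(K\cap\P)>\chi(K)$, since these differences sum to $\chi(\P)-\chi(\Q)$.
Then $K\cap\P$ is disconnected, or it is an arc and $K$ is not a disk, or it is a circle and $\chi(K)<0$.
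In each case, $K$ contains a simple path with ends on $K\cap\P$ that is not homotopic into $K\cap\P$.
Let $\P'$ be the union of $\P$ with a band along this path, so that $\chi(\P')=\chi(\P)-1$.

Suppose a gap $D$ of $\P'$ is a disk bounded by a frontier circle.
Then $D\subseteq\Q$, since an innermost frontier circle of $\Q$ in $D$ would bound an unmarked block or a gap with $\rho=-1$.
Now $\partial D$ runs along zero, one or two sides of the band.
If zero, then $D$ is a gap of $\P$.
If one, then the path is homotopic into $K\cap\P$.
If two, then $K$ is the union of $D$ and the band, so $\chi(K)=0=\chi(K\cap\P)$.
All three are impossible, and Lemma~\ref{fill} shows that $(\P')^+$ is the required partition.
\end{proof}

\section{Isomorphisms of noncrossing partition lattices}\label{rigid sec}
In this section and the next, all marked surfaces are standard.
A homeomorphism $(\S,\M)\to(\S',\M')$ must carry $\M$ onto $\M'$, but may reverse orientation.
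It induces an isomorphism of lattices, and our main result is the converse.

\begin{theorem}\label{rigid}
Let $(\S,\M)$ and $(\S',\M')$ be standard marked surfaces, and suppose that $\NC_{(\S,\M)}$ has rank at least $3$.
Then every isomorphism $\NC_{(\S,\M)}\to\NC_{(\S',\M')}$ is induced by a homeomorphism $(\S,\M)\to(\S',\M')$, which is unique up to isotopy.
\end{theorem}

The \newword{extended mapping class group} is the group of homeomorphisms of $(\S,\M)$ up to isotopy.
The following corollary is immediate.

\begin{corollary}
In rank at least $3$, the automorphism group of $\NC_{(\S,\M)}$ is the extended mapping class group.
Two noncrossing partitions are related by an automorphism if and only if they are related by a homeomorphism of $(\S,\M)$.
\end{corollary}

For the rest of this section, the rank is at least $3$, and each noncrossing partition is identified with its geodesic embedding in $X$.

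\begin{definition}[\emph{Curve and crown}]
A \newword{curve} is a simple complete geodesic with both ends at marked points.
It is either a boundary segment or an \newword{arc}.
A \newword{loop} is a curve whose endpoints coincide.
A \newword{ring} is a simple closed geodesic, possibly an empty boundary component.
Each loop is freely homotopic to a ring, and the two bound an annulus, called the \newword{crown} of the loop.
The crown contains the wedge of the spike between the two ends of the loop.
\end{definition}

An element of rank $1$ has a single block that is not a point, and this block is a curve with distinct endpoints or a crown.
We may thus identify the atoms with the curves, and we write $\alpha\in\P$ for $\alpha\le\P$.
A noncrossing partition is determined by the curves it contains \cite[Proposition~2.17]{Reading}.

\begin{definition}[\emph{Relative position of curves}]
Two distinct curves are \newword{compatible} if they are disjoint in $X$, and otherwise they \newword{cross}.
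The ends of curves at a marked point are ordered from left to right.
We write $\alpha\to\beta$ if $\alpha$ and $\beta$ are compatible, share an endpoint, and at each common endpoint all ends of $\alpha$ are left of all ends of $\beta$.
Two compatible loops at the same point are \newword{interleaved} if their ends alternate, and \newword{nested} if both ends of one lie between the ends of the other.
\end{definition}

\begin{definition}[\emph{Triangulation and flip}]
A \newword{triangulation} is a maximal set of pairwise compatible curves.
It contains all boundary segments, and it cuts $X$ into ideal triangles and crowns, with one crown for each empty boundary component.
Deleting an arc from a triangulation leaves a quadrilateral or a digon with a hole.
So the arc can be replaced by exactly one other curve, which crosses it.
This replacement is a \newword{flip}.
\end{definition}

Any two triangulations are related by a sequence of flips~\cite{Hatcher}.
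(See also \cite[Section~4]{FeShTu}, reading empty boundary components as orbifold points.)
The three sides of a triangle are always distinct curves, because identifying two sides in an oriented way would create a puncture.
The same notions apply inside any block of rank at least $2$, and every curve of such a block is a side of a triangle in it.

\begin{definition}[\emph{Line}]
A \newword{line} is an element of rank $2$.
Two curves are \newword{collinear} if their join is a line.
Thus two distinct lines have at most one curve in common.
A line is \newword{split} if it has two blocks of rank $1$.
It then contains exactly two curves, and they are compatible.
A \newword{nonsplit} line has only one block that is not a point, and we use the same name for the line and for this block.
The curves in the boundary of the block are the \newword{boundary curves} of the line, and its other curves are \newword{inner}.
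\end{definition}

Each boundary curve of a nonsplit line is leftmost in the line at one of its ends and rightmost at the other.
A block of genus $g$ with $b$ boundary components and $m$ marked points has rank $m+2g+b-2$.
So there are five types of nonsplit line.

\begin{itemize}
\item
A \newword{triangle line} is a disk with three marked points.
Its three curves are pairwise compatible.

\item
A \newword{digon line} is an annulus with two marked points $p,q$ on one side.
Its curves are two boundary curves $s,\ell$ and two loops $o_p,o_q$.
Only the two loops cross.
Taking $s$ to be leftmost at $p$, we have $s\to o_p\to\ell\to o_q\to s$.

\item
An \newword{annulus line} has one marked point on each side.
Its curves are two boundary loops and a sequence of \newword{bridges} $u_k$, $k\in\mathbb Z$, joining the two points.
We have $u_k\to u_{k+1}$, and $u_j$ crosses $u_k$ when $|j-k|\ge2$.

\item
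A \newword{pants line} has one marked point.
Its curves are a boundary loop $e$ and a sequence of loops $u_k$, $k\in\mathbb Z$, whose rings alternate between the other two boundary components.
Again $u_k\to u_{k+1}$, and $u_j$ crosses $u_k$ when $|j-k|\ge2$.
The curves $e,u_k,u_{k+1}$ bound a triangle.

\item
A \newword{torus line} is a one-holed torus with one marked point.
It has a separating boundary loop $e$, and its inner curves are nonseparating loops.
Cutting along a nonseparating ring $U$ leaves a pair of pants, so the loops with ring $U$ form a sequence $(u_k)$ as in the previous type.
There are infinitely many such sequences.
\end{itemize}

In the last three types, we call $u_k$ and $u_{k+1}$ \newword{consecutive}.
Two compatible inner curves $\alpha,\beta$ of a torus line are either consecutive or interleaved.
Indeed, they are not nested, since the outer one would be a boundary curve of $\alpha\join\beta$.
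And if $\alpha\to\beta$, then $\beta$ does not enter the crown of $\alpha$, so both lie in the pants obtained by cutting along the ring of $\alpha$.

\begin{lemma}\label{compat}
If $\alpha$ and $\delta$ are compatible, then $\alpha\join\delta$ is a line, which is nonsplit if they share an endpoint.
Suppose also that $\beta$ is compatible with both, and that no end of $\beta$ lies between two ends of $\alpha\cup\delta$ at the same marked point.
Then $\beta$ crosses no curve of $\alpha\join\delta$.
\end{lemma}
\begin{proof}
A regular neighborhood $N$ of $\M\cup\alpha\cup\delta$ is a thickening with $\chi(N)=|\M|-2$.
A gap with $\rho<0$ would come from an ideal polygon with all its sides on $\alpha$ and $\delta$.
This cannot be a triangle.
A quadrilateral would use both sides of both curves and leave no room for $\partial\S$.
By Lemma~\ref{fill}, $\alpha\join\delta=N^+$ has rank $2$.

Now draw $N$ so that at each marked point it occupies only the wedge between the outermost ends of $\alpha\cup\delta$.
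Then $\beta$ can be drawn outside $N$.
We may assume $\beta$ is an arc.
It then cannot lie in a gap with $\rho=0$, because such a gap is an unmarked annulus or a digon along a boundary segment.
So $\beta$ can be drawn outside $N^+$.
\end{proof}

Crossing curves can also be collinear.
The next lemma is the key to the proof: it says that this cannot happen along an entire line.

\begin{lemma}\label{detect}
Let $F$ be a nonsplit line and let $\alpha\notin F$ be a curve.
Then $\alpha$ is collinear with every curve of $F$ if and only if $\alpha$ is disjoint from $F$ in $X$.
\end{lemma}
\begin{proof}
If $\alpha$ is disjoint from $F$, apply Lemma~\ref{compat}.
Suppose instead that $\alpha$ meets $F$ and is collinear with all of its curves.

We claim that $\alpha$ crosses a curve of $F$.
Since $\alpha\notin F$, it crosses a boundary curve or a boundary ring $U$ of $F$.
In the latter case, $F$ is a digon line or a pants line.
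It contains two loops with ring $U$ whose crowns occupy disjoint wedges, namely $o_p,o_q$ or $u_k,u_{k+2}$.
A geodesic entering a crown through its ring must cross the loop or end in the wedge.
So $\alpha$ crosses one of the two loops.

By the claim, $\alpha$ passes through a triangle $t$ in $F$.
Suppose first that a segment of $\alpha$ joins a vertex of $t$ to the opposite side $\beta$.
Then a lifted block of $\alpha\join\beta$ contains all three vertices of a lift of $t$.
By convexity, the line $\alpha\join\beta$ contains $t$, so it equals $F$.
This contradicts $\alpha\notin F$.

Otherwise, each segment of $\alpha$ in $t$ cuts off a corner.
Choose such a corner, with sides $\beta_1\neq\beta_2$, and take the segment nearest to it.
Join this segment to the corner by a path in $t$.
The union of $\alpha$ and the path is an embedded tripod.
It thickens to a triangle having $\alpha$ as one side.
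Let $\alpha'\ne\alpha$ be another side.
A lift of $\alpha'$ joins an endpoint of a lift of $\alpha$ to the common endpoint of lifts of $\beta_1$ and $\beta_2$ that cross it.
By convexity, $\alpha'$ lies in both of the lines $\alpha\join\beta_1$ and $\alpha\join\beta_2$.
These lines therefore coincide, and they equal $\beta_1\join\beta_2=F$, again a contradiction.
\end{proof}

\begin{lemma}\label{segment}
A curve is a boundary segment if and only if it is collinear with every other curve.
\end{lemma}
\begin{proof}
A boundary segment is compatible with every other curve.
Conversely, suppose an arc $\alpha$ is collinear with every other curve.
Choose $\beta$ crossing $\alpha$, so that $\beta$ is an inner curve of the nonsplit line $F=\alpha\join\beta$.
If $\gamma$ is compatible with $\beta$ and shares an endpoint with it, then $\alpha$ meets the nonsplit line $\beta\join\gamma$.
Lemma~\ref{detect} gives $\alpha\in\beta\join\gamma$, and hence $\gamma\in F$.

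Extend $\beta$ to a triangulation of $F$, and then to a triangulation $\Delta$ of $\S$.
We have shown that every curve of $\Delta$ at an endpoint of $\beta$ lies in $F$.
The same holds at every marked point of $F$.
Indeed, the only case where $F$ has a marked point not on $\beta$ is a digon line, say with $\beta=o_q$.
There the boundary segments at $q$ must be $s$ and $\ell$, and then these are the only curves of $\Delta$ at $p$.
Since $\Delta$ is a connected graph on $\M$, all of its curves lie in $F$.
Thus $F=\S$, although the rank is at least $3$.
\end{proof}

To apply Lemma~\ref{detect}, we need curves outside a given line.
The next lemma also holds with left and right exchanged.

\begin{lemma}\label{outer}
Let $F$ be a nonsplit line with a boundary curve $c$ that is an arc, and let $p$ be the point where $c$ is leftmost in $F$.
Then there is a curve $\delta$ with an end at $p$, disjoint from $F$, all of whose ends at marked points of $F$ are left of $F$.
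If the component $G$ of $X\setminus F$ adjacent to $c$ is not a disk, then $\delta$ can be taken to be a loop.
\end{lemma}
\begin{proof}
At a marked point of $F$, the complement of $F$ has at most one corner left of $F$ and at most one corner right of $F$.
The left corner at $p$ belongs to $G$.
If $G$ is not a disk, take an essential simple loop in $G$ based at this corner.

Otherwise $G$ is an ideal polygon with at least three sides.
If it has a vertex at a marked point not in $F$, join the left corner at $p$ to that vertex.
If not, then its sides alternate between boundary curves of $F$ and boundary segments, and its vertices alternate between left and right corners.
So it has a second left corner, which we join to the first.

In no case is the resulting geodesic a boundary curve of $F$, because such a curve joins a left corner to a right corner.
\end{proof}

\begin{definition}[\emph{Detached curves}]
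Two distinct curves are \newword{detached} if one of them, $\beta$, has either of the following properties.
\begin{itemize}
\item It is collinear with every other curve.
\item It is collinear with every curve of some nonsplit line that contains the other curve but not $\beta$.
\end{itemize}
A line is nonsplit exactly when it has at least three curves, so this definition uses only the partial order.
\end{definition}

\begin{lemma}\label{detached}
Detached curves are compatible and are not interleaved.
If $\alpha\to\beta$ and $\alpha\join\beta$ is not a triangle line, then $\alpha$ and $\beta$ are detached.
\end{lemma}
\begin{proof}
By Lemmas~\ref{detect} and~\ref{segment}, one of two detached curves is a boundary segment or is disjoint from a line containing the other.
So they are compatible.
Of two interleaved loops, neither is a boundary segment and each meets the crown of the other, so they are not detached.

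Now suppose $\alpha\to\beta$ and that $F=\alpha\join\beta$ is not a triangle line.
Up to exchanging left with right and $\alpha$ with $\beta$, we will find a curve $\delta\notin F$ with these properties: it is compatible with $\alpha$ and $\beta$, it shares an endpoint with $\alpha$, and at any endpoint shared with $\beta$ it is left of $\beta$.
Then $\alpha\join\delta$ is a nonsplit line.
It does not contain $\beta$, since it is not $F$.
By Lemma~\ref{compat}, $\beta$ is collinear with all of its curves, as required.

\noindent\textbf{Case 1.}
Some boundary curve $c$ of $F$ is an arc.
Say $c$ is leftmost at $p$ and rightmost at $p'$.
Since $F$ has at most two marked points, one of $\alpha,\beta$ has all of them as endpoints.
So $\alpha$ ends at $p$ or $\beta$ ends at $p'$.
By symmetry we assume the former, and Lemma~\ref{outer} supplies $\delta$.

\noindent\textbf{Case 2.}
All boundary curves of $F$ are boundary segments.
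Since $F\neq\S$, some boundary ring $U$ of $F$ is interior to $\S$.
Thus $F$ is a digon line or a pants line, and one of $\alpha,\beta$ is a loop with ring $U$.
By symmetry we assume it is $\alpha$.
Let $G$ be the component of $X\setminus F$ beyond $U$.

If $G$ has a marked point, let $\delta$ run from the wedge of the crown of $\alpha$, across $U$, to that point.
Otherwise the closure of $G$ is bounded by rings, so $\chi(G)<0$.
Choose a simple path in $G$ from $U$ to $U$ that is not homotopic into $U$, and extend both of its ends through the crown to the wedge.
This is the desired curve $\delta$.
\end{proof}

We can now recover the position of curves from the lattice.

\begin{proposition}\label{pres compat}
An isomorphism $f:\NC_{(\S,\M)}\to\NC_{(\S',\M')}$ preserves the type of each line, and preserves compatibility of curves.
\end{proposition}
\begin{proof}
Each statement we prove for $f$ also holds for $f^{-1}$.
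Curves that are not collinear cross, and in split lines and triangle lines all pairs are compatible.
The three finite types of line (split, triangle and digon) have $2$, $3$ and $4$ curves, so $f$ preserves them.
It remains to treat the infinite lines and the digon lines.

\smallskip
\noindent\textbf{Step 1.} \emph{Infinite lines.}
Let $F$ be an infinite line.
By Lemma~\ref{detached}, two inner curves of $F$ are detached exactly when they are consecutive.
So an inner curve is detached from at least two and at most four curves of $F$.

Let $e$ be a boundary curve of $F$.
The Dehn twist about the ring of $e$ fixes $e$ and $F$, and moves each inner curve in an infinite orbit.
So $e$ is detached from no inner curve or from infinitely many.
In all, it is detached from at most one curve of $F$ or from infinitely many.

Thus $f$ preserves boundary curves, inner curves and consecutive pairs.
Annulus lines are those with two boundary curves.
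Among the others, pants lines have one sequence of inner curves and torus lines have infinitely many.
So $f$ preserves types.
It also preserves every compatible pair in an infinite line, except possibly the interleaved pairs in torus lines.

\smallskip
\noindent\textbf{Step 2.} \emph{Digon lines.}
In a digon line $F$, the four pairs in the cycle $s\to o_p\to\ell\to o_q\to s$ are detached, and $o_p,o_q$ are not.
If $s$ and $\ell$ are detached, then five of the six pairs in $f(F)$ are detached.
The sixth must be its crossing pair, and we are done.

Suppose that $s$ and $\ell$ are not detached, so that neither is a boundary segment.
Let $e$ be the boundary segment that is leftmost at $p$, and let $r$ be its other endpoint.
If $r\notin\set{p,q}$, put $\delta=e$.
If $r=q$, then $s$ and $e$ together form a boundary component of the region beyond $s$.
That region is then not a disk, and we let $\delta$ be the loop at $p$ given by Lemma~\ref{outer}.
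In both cases $\delta\notin F$, and no end of $\ell$ lies between two ends of $s\cup\delta$.
By Lemma~\ref{compat}, the line $s\join\delta$ shows that $s$ and $\ell$ are detached, a contradiction.

So $r=p$.
Then $s$ and $\ell$ each have one end between the ends of the loop $e$, and they are bridges of the annulus lines $s\join e$ and $\ell\join e$.
By Step~1, $f(s)$ and $f(\ell)$ are bridges, so they are not loops.
Hence $f(o_p)$ and $f(o_q)$ are the two loops of $f(F)$.

\smallskip
\noindent\textbf{Step 3.} \emph{Interleaved pairs.}
We now know that $f$ preserves compatibility and crossing for all pairs whose join is not a torus line.
Let $\alpha$ and $\beta$ be distinct inner curves of a torus line $F$ with marked point $p$.
Call a pair of curves $(\delta,\gamma)$ a \emph{witness} for $(\alpha,\beta)$ if
\begin{itemize}
\item $\delta\notin F$, and $\delta$ is collinear with every curve of $F$;
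\item $L=\alpha\join\delta$ is a digon line or a pants line;
\item $\gamma$ is a curve of $L$, distinct from $\delta$ and compatible with $\alpha$; and
\item $\gamma$ is compatible with $\beta$, and $\beta\join\gamma$ is not a torus line.
\end{itemize}
The map $f$ takes witnesses to witnesses.
So it suffices to show that a pair with a witness is compatible, and that an interleaved pair, suitably ordered, has a witness.

Let $(\delta,\gamma)$ be a witness.
By Lemma~\ref{detect}, $\delta$ is disjoint from $F$.
In particular its ends are not between those of $\alpha$, so the loop $\alpha$ is an inner curve of $L$.
Both $\delta$ and $\gamma$ are compatible with $\alpha$.
By the description of digon and pants lines, either $\alpha,\delta,\gamma$ bound a triangle, or $L$ is a pants line with $\alpha=u_k$ and $\set{\delta,\gamma}=\set{u_{k-1},u_{k+1}}$.
In the second case, $\gamma$ is a conjugate of $\delta$ by $\alpha$.
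In both cases, then, $\gamma$ is homotopic to a path that follows $\alpha$, then $\delta$, and then possibly $\alpha$ again.

Lift this path to the universal cover.
Its first piece $\tilde\alpha$ lies in a lift $\tilde F$ of $F$.
Its second piece is disjoint from $\tilde F$ and, by convexity, does not end at a marked point of $\tilde F$.
Its third piece, if there is one, lies in a different lift of $F$.
If $\beta$ crossed $\alpha$, some lift $\tilde\beta\subseteq\tilde F$ would cross $\tilde\alpha$.
The rest of the path would miss $\tilde\beta$ and its endpoints, so $\tilde\beta$ would separate the endpoints of the path.
Then $\beta$ would cross $\gamma$.
We conclude that $\alpha$ and $\beta$ are compatible.

Conversely, suppose the ends of $\alpha$ and $\beta$ occur in the order $\alpha_1,\beta_1,\alpha_2,\beta_2$ from left to right.
The boundary loop of $F$ is an arc, since $F\ne\S$.
Take $\delta$ as in Lemma~\ref{outer}, so that $\delta\to\alpha$.
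If $\delta$ is not a loop, then $L=\alpha\join\delta$ is a digon line.
If $\delta$ is a loop, then its ring lies outside $F$ and so differs from the ring of $\alpha$.
Then $L$ is not a torus line, so it is a pants line.

Start a path at $p$ just to the right of $\alpha_2$, follow $\alpha$ on the side away from its crown until close to $\alpha_1$, and turn onto $\delta$.
If $\delta$ is not a loop, let $\gamma$ continue along $\delta$ to its other endpoint.
If $\delta$ is a loop, let $\gamma$ continue to the ring of $\delta$, go once around the ring, and return the way it came.
Then $\gamma$ is a curve of $L$.
It is not in $F$, because its other endpoint or its ring is outside $F$.
It is disjoint from $\alpha$.
It is also disjoint from $\beta$, since no end of $\beta$ lies between $\delta$ and $\alpha_1$.
Its ends at $p$ lie between $\alpha_2$ and $\beta_2$, so $\gamma\ne\delta$.

Finally, suppose $\beta\join\gamma$ were a torus line.
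Then $\gamma$ would be a loop nested inside $\beta$, so $\beta$ would be the boundary loop of that line.
But $\beta$ is nonseparating.
Thus $(\delta,\gamma)$ is a witness.
\end{proof}

\begin{proposition}\label{pres tri}
Three curves bound a triangle if and only if their images under $f$ bound a triangle.
\end{proposition}
\begin{proof}
By convexity, a triangle lies in the line spanned by two of its sides.
In a triangle, digon or pants line, any three pairwise compatible curves bound a triangle.
In an annulus line, three pairwise compatible curves bound a triangle if and only if exactly one of them is a boundary curve.
These conditions are preserved, by Proposition~\ref{pres compat} and Step~1 of its proof.

A triangulation of a torus line consists of the boundary loop $e$ and four inner curves, and it has three triangles.
Let $e,u,u'$ be the sides of the triangle on $e$, and let $v,w$ be the remaining curves.
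Since no triangle has a repeated side, the other two triangles have sides $u,v,w$ and $u',v,w$.
The loops $u$ and $u'$ are dependent in homology, so they are not interleaved, and thus they are consecutive.
No other pair is consecutive, because a consecutive pair bounds a triangle with $e$.
So the three triangles are determined by the boundary curve and the unique consecutive pair, both of which $f$ preserves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Let $f$ be an isomorphism and let $\Delta$ be a triangulation of $(\S,\M)$.
By Proposition~\ref{pres compat}, $f(\Delta)$ is a triangulation and $f$ commutes with flips.
Two triangles of a triangulation cannot have the same three sides, since together they would form a closed surface.
So Proposition~\ref{pres tri} gives a bijection from the triangles of $\Delta$ to those of $f(\Delta)$.
By Lemma~\ref{segment}, $f$ preserves boundary segments.
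It therefore preserves the arcs that bound crowns of the triangulation, as these are the arcs lying on only one triangle.

Give each triangle of $\Delta$ a sign, according to whether $f$ preserves or reverses the counterclockwise order of its sides.
We claim that two triangles with a common side $c$ have the same sign.
Let their sides, counterclockwise, be $c,a,b$ and $c,a',b'$.
After we flip $c$, one of the new triangles has $b$ and $a'$ as its other two sides.
If the signs differ, then after we flip $f(c)$, the other two sides of the new triangles are $f(b),f(b')$ and $f(a),f(a')$.
So $\set{b,a'}$ equals $\set{b,b'}$ or $\set{a,a'}$.
This forces $a'=b'$ or $a=b$, and both are impossible.

The triangles are connected through common sides, so they all have the same sign.
We can therefore map each triangle to its image, respecting the correspondence of sides, by homeomorphisms that agree on common sides.
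Extending over the crowns gives a homeomorphism $h:(\S,\M)\to(\S',\M')$ that agrees with $f$ on~$\Delta$.

The automorphism $h^{-1}f$ fixes every curve of $\Delta$ and commutes with flips.
Since all triangulations are related by flips, it fixes every curve.
Hence it fixes every noncrossing partition, and $f$ is induced by $h$.

For uniqueness, suppose a homeomorphism fixes every curve up to isotopy.
After an isotopy, it maps each curve of $\Delta$ to itself, and so it maps each triangle and each crown to itself.
As the sides of a triangle are distinct, it fixes each corner of each triangle.
By the Alexander trick, it is isotopic to the identity on the triangles.
The isotopy extends over the crowns, because empty boundary components are free to rotate.
\end{proof}

\section{Kreweras complementation}\label{dual sec}
In this section, we use Lemma~\ref{segment} to determine which of the lattices are self-dual.

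\begin{theorem}\label{dual}
Let $(\S,\M)$ be a standard marked surface.
Then $\NC_{(\S,\M)}$ has an anti-automorphism if and only if its rank is at most $2$ or $\S$ is a disk or an annulus.
\end{theorem}
\begin{proof}
In rank at most $2$, exchange the minimum and the maximum.
Kreweras complementation is an anti-automorphism for the disk~\cite{Kreweras} and for the annulus marked on both sides~\cite{BR}.
For the annulus marked on one side, the lattice is that of type~B \cite[Theorem~4.2]{Reading}, which is self-dual~\cite{Reiner}.

Now suppose that the rank $n=|\M|-\chi(\S)$ is at least $3$ and that $\chi(\S)<0$.
Each nonempty boundary component is cut off by a ring, and we call the annulus between them its \emph{collar}.
The collars are the blocks of a noncrossing partition $\C$ of rank $|\M|$, which is the join of all boundary segments.
By Lemma~\ref{segment}, every automorphism fixes $\C$.
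The interval below $\C$ is finite.
Let $W$ be the closure of the complement of the collars, so that $\chi(W)=\chi(\S)$.
A block with $m$ marked points that contains $W$ has rank $m-\chi(\S)$.

We claim that if $\P$ has a finite orbit under the automorphism group, then $\P\le\C$ or some block of $\P$ contains $W$.
Otherwise, some geodesic $c$ in the frontier of $\P$ meets the interior of $W$.
Then $c$ crosses a ring: the ring of a collar if $c$ is a curve, and another ring of $W$ if $c$ is a ring.
The powers of the Dehn twist about that ring send $c$ to infinitely many different geodesics.
But finitely many partitions have only finitely many frontier geodesics.
This proves the claim.

Suppose there is an anti-automorphism, and let $\Z$ be the image of $\C$.
Then every automorphism fixes $\Z$, the interval above $\Z$ is finite, and $\rank(\Z)=-\chi(\S)$.
So the claim applies to every element of that interval.
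The rank of $\Z$ is too small for a block to contain $W$, so $\Z\le\C$.
By the claim again, the only elements at or above $\C$ are $\C$ and $\S$.
Thus $-\chi(\S)=n-|\M|=1$.

It follows that $\Z$ is a single curve in a collar and that $|\M|=n-1\ge2$.
If that collar had two or more marked points, rotating its boundary by one step would move every curve in it.
So it has just one marked point $p$, and $\Z$ is the boundary segment at $p$.
Choose an arc $\alpha$ from $p$ to another marked point, which lies on a different boundary component.
The line $\Z\join\alpha$ is not below $\C$.
Nor does it contain $W$, since it has two marked points and rank only $2$.
This contradicts the claim.
\end{proof}

\section{Examples}\label{ex sec}
In this section, we specialize Theorem~\ref{rigid} to the classical types and then test its hypotheses.

\subsection{Types A and B}
Consider a disk with $m\ge4$ marked points, or an annulus with $m\ge3$ marked points all on one side.
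In both cases the extended mapping class group is dihedral of order $2m$.
We recover the results of Biane~\cite{Biane} and Heller~\cite{Heller} that the automorphism groups in types A and B are dihedral.

\subsection{Type $\widetilde A$}
Let $\S$ be an annulus with $p\ge1$ and $q\ge1$ marked points on its two sides, where $p+q\ge3$.
Brestensky and Reading~\cite{BR} show that $\NC_{(\S,\M)}$ models the lattice of McCammond and Sulway~\cite{McSul} in affine type A.
By Theorem~\ref{rigid}, this lattice determines the unordered pair $\set{p,q}$.
Its automorphism group contains the abelian group generated by the one-step rotations $r_1,r_2$ of the two sides, directed so that $r_1^p=r_2^q$.
The full group is obtained by adjoining a reflection and, when $p=q$, an involution exchanging the sides.

\subsection{Rank $2$}
A lattice of rank $2$ is determined by its number of atoms, and every permutation of the atoms is an automorphism.
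Consider the annulus with one marked point on each side, the pair of pants with one marked point, and the one-holed torus with one marked point.
Each has countably infinitely many curves, so their lattices are isomorphic.
Each lattice has uncountably many automorphisms, while mapping class groups are countable.
Thus the bound on the rank in Theorem~\ref{rigid} is sharp.

\subsection{Punctures}
Let $\S$ be a disk with $m$ marked points on the boundary and one puncture.
By the proof of Theorem~\ref{general}, its lattice is the interval above the inner boundary loop in an annulus with $m$ outer points and one inner point.
Kreweras complementation in that annulus exchanges the inner loop with the outer collar.
So the interval is dual to the type-B lattice of rank $m$, and hence isomorphic to it.
The punctured disk and the annulus with $m$ marked points on one side therefore have isomorphic lattices for every $m\ge1$.
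Theorem~\ref{general} holds in the presence of punctures, but Theorem~\ref{rigid} fails there in every rank.

\end{document}
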